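# The dual Bonahon–Schläfli formula in every dimension and to second order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We attach a geodesic current, the bending current, to every convex co-compact hyperbolic manifold of dimension $n\ge3$. We prove that the differential of the dual volume of the convex core is $-\frac1{n-1}$ times the differential of the length of this current. For $n=3$ this is the dual Bonahon–Schläfli formula. We also prove that the dual volume is $C^2$ in every smooth family, compute its Hessian, and show that third derivatives need not exist.

## 1. Introduction

### Known results

Let $C$ be the convex core of a convex co-compact hyperbolic 3-manifold, with boundary metric $I$ and bending lamination $\mu$. Its dual volume is $V^*=\mathrm{Vol}(C)-\frac12L_\mu(I)$. Along a smooth family of such manifolds,
$$\dot V^*=-\tfrac12\,dL_\mu(\dot I)=-\tfrac12\,\tfrac{d}{dt}\ell_t(\mu),\tag{1}$$
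where $\ell_t(\mu)$ is the length of the fixed lamination $\mu$ in the deformed 3-manifold. Krasnov and Schlenker [KS] deduced this from Bonahon's formula [B1], and Mazzoli [M1] gave a direct proof. The second equality follows from [B2, Theorem 1]. Scarinci and Schlenker [ScS] proved an analogue for anti-de Sitter 3-manifolds.

It follows that $V^*$ is $C^1$ (see [M2]). However, (1) cannot simply be differentiated again. The metric $I$ is $C^1$ but in general not twice differentiable, and $\mu$ has only one-sided derivatives [B2].

The covector $dL_\mu$ depends in a $C^1$ way on the structure [KS]. Dular and Schlenker [DS] recently proved that $I$ is a $C^1$ chart off the Fuchsian locus. So $V^*$ is $C^2$ in that chart. As the chart is only $C^1$, this does not give second derivatives along smooth families of hyperbolic structures.

In higher dimensions, Schläfli formulas are known for polyhedra and for smooth hypersurfaces [SP, RS, SS]. I know of none for convex cores, whose boundaries are then in general neither polyhedral, nor smooth, nor pleated along a codimension-one lamination.

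### Setting

Let $n\ge3$ and $m=n-1$. Let $M$ be a connected, oriented, non-compact $n$-manifold with $\Gamma=\pi_1M\neq1$. Let $(g_t)_{t\in P}$ be complete convex co-compact hyperbolic metrics on $M$, smooth in $(t,x)$, where $P$ is open in a Euclidean space. Let $C_t$ be the convex core of $g_t$. It may have empty interior.

Let $\pi:U\to M$ be the bundle of cooriented tangent hyperplanes. Each metric $g=g_t$ identifies $U$ with the bundle of unit vectors $(x,\nu)$. For a positive orthonormal frame $(\nu,E_1,\dots,E_m)$ and $\tau\in T_{(x,\nu)}U$, put
$$\alpha(\tau)=g(\pi_*\tau,\nu),\qquad\theta^i(\tau)=g(\pi_*\tau,E_i),\qquad\omega^i(\tau)=g(\nabla_\tau\nu,E_i).$$
The contact structure $\ker\alpha$ does not depend on $t$.

For symmetric 2-tensors $h,b$, which may depend on $\nu$, put $h^i=\sum_jh(E_i,E_j)\theta^j$, and similarly $b^i$. Expand
$$\bigwedge_{i=1}^m\big(\theta^i+y\,\omega^i+y'h^i+y''b^i\big).$$
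Let $\kappa_k$, $\kappa_k[h]$ and $\kappa_m[h,b]$ be the coefficients of the monomials $y^k$, $y^{k-1}y'$ and $y^{m-2}y'y''$. These are globally defined $m$-forms on $U$. On the normal lift of a smooth hypersurface, $\kappa_k=\sigma_k\,da$, where $\sigma_k$ is the $k$-th elementary symmetric function of the principal curvatures.

Let $N_t\subset U$ be the set of outward unit normals to support hyperplanes of $C_t$. It is a compact oriented Lipschitz $m$-manifold (§2). The quermassintegrals $W_0,\dots,W_m$ of the core are defined by
$$W_0=\mathrm{Vol}(C_t),\qquad W_1=\int_{N_t}\kappa_0,\qquad(k+1)W_{k+1}=\int_{N_t}\kappa_k-(n-k)W_{k-1}.\tag{2}$$
The **dual volume** is $V^*=-W_m$. For a convex body in $\mathbb H^n$, the number $W_m$ is the de Sitter measure of the set of hyperplanes meeting the body.

A point of $N_t$ is an **edge point** if, in the universal cover, its support hyperplane contains exactly two points of the limit set. It then lies over the geodesic joining them, called its edge. We write $\pm e$ for the unit tangent of the edge, and $'$ for differentiation along the edge with $\nu$ kept parallel.

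A geodesic current $\beta$ is a $\Gamma$-invariant Radon measure on unordered pairs of distinct points of $\partial\Gamma$. Its length $\ell_t(\beta)$ is the total mass, modulo $\Gamma$, of the product $ds\,d\beta$ with arc length on $g_t$-geodesics.

### Results

**Theorem 1.**

**(a)** *The restriction $\hat\beta_t$ of $\kappa_{m-1}$ to $N_t$ is a non-negative measure carried by the edge points. Its conditional measures along edges are multiples of arc length. It therefore projects to $ds\,d\beta_t$ for a geodesic current $\beta_t$, the* bending current.

**(b)** *The function $V^*$ is of class $C^2$ on $P$, and at every $t_0\in P$*
$$dV^*=-\frac1{n-1}\,d\big(t\mapsto\ell_t(\beta_{t_0})\big).\tag{3}$$

**(c)** *For a one-parameter family put $h=\dot g$ and $b(X,X')=-g(\dot\nabla_XX',\nu)$. Let $\phi$ be the unique bounded solution of $\phi''-\phi=b(e,e)$ along each edge. Then*
$$\begin{aligned}\ddot V^*={}&-\frac1{2m}\int\Big(\ddot g(e,e)+\tfrac12h(e,e)\big(m\,h(\nu,\nu)-\operatorname{tr}_gh\big)\Big)d\hat\beta\\&-\frac1{2m}\int_{N}\kappa_m[h,b]+\int\big(\phi'^2+\phi^2\big)\,d\hat\beta .\end{aligned}\tag{4}$$

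**(d)** *For every $n\ge3$ there is a smooth one-parameter family for which $V^*$ has no third derivative at $t=0$.*

For $n=3$, the measure $\hat\beta$ is the limit of the mean curvature measures of the equidistant surfaces. This limit is the bending measure times arc length (see [EM] and [M1, §2]). Hence $\beta=\mu$, our $V^*$ is the usual dual volume, and (3) is (1).

To my knowledge, all of Theorem 1 is new for $n\ge4$. For $n=3$ the new parts are the $C^2$ regularity, (c) and (d). In particular, the dual volume is $C^2$ on the whole Ahlfors–Bers deformation space, including the Fuchsian locus. Manifolds with cusps are not treated here.

The proof also extends to all dimensions the one-sided differentiability of the core volume, due to Bonahon [B1] for $n=3$. We write $\partial_v^+$ for the one-sided derivative in a direction $v$ of $P$.

**Theorem 2.** *Each $W_k$ is locally Lipschitz on $P$. With $h=\partial_vg$ and the function $\phi_v$ defined in (8),*
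$$\partial_v^+W_0=\frac12\int_{C_t}\operatorname{tr}_gh\;d\mathrm{vol}+\int_{N_t}\phi_v\,\kappa_0,\qquad\partial_v^+W_k=\frac1{2k}\int_{N_t}\kappa_k[h]+\int_{N_t}\phi_v\,\kappa_k\quad(1\le k\le m).$$

### Method

As in [M1], we separate the variation of the metric on a fixed set from the motion of the core. We use normal cycles [Z], Epstein's horospherical support function [E] (for convex hulls, compare [KP]), and Rumin's construction [R], which was applied to valuations in [BB].

The core has a one-sided normal velocity $\phi_v$ everywhere. In general it is neither linear in $v$ nor continuous in $t$, but at edge points it is both. The first variation of $V^*$ does not involve $\phi_v$, and the second involves it only at edge points. This is why $V^*$ is $C^2$.

We repeatedly use the weak continuity of Jacobian minors [Dac, Ch. 8], in the following form.

**(WC)** Let $F_j\to F$ locally uniformly be maps from an oriented $m$-manifold, with locally uniformly bounded Lipschitz constants. Let $\chi_j\to\chi$ locally uniformly be continuous $m$-forms on the target. Then $F_j^*\chi_j\to F^*\chi$ weak-$*$ in $L^\infty_{\rm loc}$. Consequently $\int\varphi_jF_j^*\chi_j\to\int\varphi F^*\chi$ whenever the measurable functions $\varphi_j$ are uniformly bounded, are supported in a fixed compact set, and converge pointwise to $\varphi$.

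## 2. The normal bundle of a convex hull

We use the hyperboloid $\mathbb H^n\subset\mathbb R^{n,1}$, with base point $o=(1,0)$. For $z\in S^m$ put $\hat z=(1,z)$ and $B(x,z)=-\log(-\langle x,\hat z\rangle)$. The ray with initial vector $(x,\nu)$ ends at the point $z$ given by $x+\nu=e^{B(x,z)}\hat z$.

The map
$$(x,\nu)\longmapsto(z,u,p)=\big(z,\,B(x,z),\,d_zB(x,z)\big)$$
is a diffeomorphism from $T^1\mathbb H^n$ onto the 1-jet space $J^1S^m$. Its inverse is determined by
$$x=e^{-u}\big(\tfrac12(1,-z)+(0,p)\big)+\tfrac12\big(e^u+e^{-u}|p|^2\big)\hat z.$$
It identifies $du-p\,dz$ with $d_xB=\langle dx,\nu\rangle=\alpha$.

Let $\Lambda\subsetneq S^m$ be closed, with at least two points. Its convex hull $K$ consists of the points of $\mathbb H^n$ of the form $\int\hat\xi\,dq(\xi)$, where $q$ is a finite positive measure on $\Lambda$. Put
$$N(K)=\{(x,\nu):x\in K,\ \langle\nu,\cdot\rangle\le0\text{ on }K\}.$$

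For $z\notin\Lambda$, the function $B(\cdot,z)$ tends to $-\infty$ at infinity in $K$, locally uniformly in $z$. Since horoballs are strictly convex, it has a unique maximum point $r(z)\in K$. Let $u(z)$ be the maximum value. A vector $(x,\nu)$ belongs to $N(K)$ exactly when its endpoint $z$ is outside $\Lambda$ and $x=r(z)$.

We orient $N(K)$ by the coordinate $z\in S^m=\partial\mathbb H^n$. This agrees with the boundary orientation of the equidistant hypersurfaces.

**Lemma 3.**

1. *We have $2\sinh\frac12d(r(z),r(z'))\le e^{(u(z)+u(z'))/2}|z-z'|$. The function $u$ is $C^{1,1}_{\rm loc}$, and $N(K)$ is the graph of $j^1u$.*
2. *Almost everywhere on $N(K)$ we have $\kappa_m=0$ and $\kappa_{m-1}\ge0$. The measure $\hat\beta=\kappa_{m-1}|_{N(K)}$ is carried by the edge points, and for every $h$,*
$$\kappa_m[h]\big|_{N(K)}=h(e,e)\,\hat\beta.\tag{5}$$

*Proof.* (1) Let $(x,\nu),(x',\nu')\in N(K)$. Then
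$$\langle x-x',\nu-\nu'\rangle=-\langle x,\nu'\rangle-\langle x',\nu\rangle\ge0.\tag{6}$$
Also $\langle\nu-\nu',x\rangle\ge0\ge\langle\nu-\nu',x'\rangle$, so $\nu-\nu'$ is not timelike. Hence the Lorentzian square of $x-x'$ is at most that of $(x+\nu)-(x'+\nu')$. These squares are $4\sinh^2\frac12d(x,x')$ and $e^{u(z)+u(z')}|z-z'|^2$, which proves the inequality.

Next,
$$B(r(z),z')-B(r(z),z)\le u(z')-u(z)\le B(r(z'),z')-B(r(z'),z).$$
So $du(z)=d_zB(r(z),z)$, and this is locally Lipschitz.

(2) At almost every point, $r$ is differentiable and both $\alpha$ and $d\alpha$ vanish on the tangent plane $L$ of $N(K)$. At such a point $dx$ and $d\nu$ map $L$ into $\{x,\nu\}^\perp$. Their sum $e^u(du\,\hat z+d\hat z)$ is an isomorphism onto that space.

Put $A=d\nu\circ(dx+d\nu)^{-1}$. It is symmetric because $d\alpha|_L=0$, and (6) gives $A(1-A)\ge0$. So there are a positive orthonormal basis $(E_i)$, numbers $a_i\in[0,1]$, and a positive basis $(\tau_i)$ of $L$ with
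$$dx(\tau_i)=(1-a_i)E_i,\qquad d\nu(\tau_i)=a_iE_i.$$

Let $\Lambda_\nu=\{\xi\in\Lambda:\langle\hat\xi,\nu\rangle=0\}$. Any measure $q$ representing $x$ is supported in $\Lambda_\nu$, so $\Lambda_\nu$ has at least two points. For $\xi\in\Lambda_\nu$, the ray from $x$ to $\xi$, with constant normal $\nu$, lies in $N(K)$. Its initial direction therefore belongs to $\ker A$.

So we may take $a_1=0$, with $E_1=e$ at an edge point. At any other point there are three distinct such directions, so $\dim\ker A\ge2$ and $a_2\cdots a_m=0$. Finally, on $(\tau_1,\dots,\tau_m)$ the forms take the values
$$\kappa_m=0,\qquad\kappa_{m-1}=a_2\cdots a_m,\qquad\kappa_m[h]=h(E_1,E_1)\,a_2\cdots a_m.\qquad\square$$

**Proof of Theorem 1(a).** It remains to identify the conditional measures. For fixed $c,c'\in\mathbb R^{n,1}$ consider the $(m-1)$-form
$$\eta=\tfrac1{(m-1)!}\det(c,c',\nu,d\nu,\dots,d\nu).$$
Since $d\nu$ has rank at most $m-1$ on $N(K)$, the form $d\eta$ vanishes there. Stokes' theorem gives $\int_{N(K)}dG\wedge\eta=0$ for all $G\in C_c^\infty(T^1\mathbb H^n)$.

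Since $d\nu(\tau_1)=0$,
$$(dG\wedge\eta)(\tau_1,\dots,\tau_m)=dG(\tau_1)\,a_2\cdots a_m\,\det(c,c',\nu,E_2,\dots,E_m).$$
Up to a universal sign, the determinant is $\langle c\wedge c',x\wedge E_1\rangle$. Therefore
$$\int(\partial_eG)\;x\wedge e\;d\hat\beta=0\quad\text{in }\textstyle\bigwedge^2\mathbb R^{n,1}.$$

Disintegrate $\hat\beta=\int\hat\beta_\nu\,d\lambda(\nu)$ with respect to the map $(x,\nu)\mapsto\nu\in\mathbb R^{n,1}$. Here $\hat\beta_\nu$ is a Radon measure on the line $K\cap\nu^\perp$. Once this line is oriented, $x\wedge e$ is a non-zero constant on it.

Take $G=G_1(\nu)G_2(x)$, with $G_1$ arbitrary and $G_2$ in a countable dense set of test functions. For $\lambda$-almost every $\nu$ we obtain $\int\partial_eG_2\,d\hat\beta_\nu=0$ for all $G_2$. Thus $\hat\beta_\nu$ is a multiple of arc length.

Apply this to the limit set of $g_t$. Lift $\hat\beta_t$ to triples $(x,\nu,e)$, giving half the mass to each sign of $e$. The lift is a finite measure invariant under sliding along edges. Forgetting $\nu$ gives a finite measure invariant under the geodesic flow and the flip. This measure is $ds\,d\beta_t$ for a geodesic current $\beta_t$. $\square$

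## 3. The motion of the core

The remaining assertions about $V^*$ and $W_k$ are local in $t$, so we let $t$ vary in a small ball. Using exponential maps, choose orientation-preserving developing isometries $D_t:(\widetilde M,g_t)\to\mathbb H^n$ that are smooth in $(t,x)$ and send a fixed point to $o$. Their holonomies $\rho_t$ are smooth in $t$.

The group $\Gamma$ is word hyperbolic, and the orbit maps $\gamma\mapsto\rho_t(\gamma)o$ are quasi-isometric embeddings. Their constants are locally uniform in $t$, by the local-to-global principle for quasi-geodesics [CDP, Ch. 3]. They extend to equivariant homeomorphisms $f_t:\partial\Gamma\to\Lambda_t$ onto the limit sets.

By the Morse lemma, the hull $K_t$ of $\Lambda_t$ lies within a uniform distance of $\rho_t(\Gamma)o$. So all the cores $C_t$ lie in a fixed compact subset of $M$.

The next two lemmas are standard in spirit. For laminations in dimension 3, the second is proved in [M1, §3].

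**Lemma 4.** *All $t$-derivatives of $f_t(\xi)$ exist and are continuous in $(t,\xi)$.*

*Proof.* Let $(\gamma_k)$ be a geodesic ray from $1$ to $\xi$ in a Cayley graph. Write $\rho_t(\gamma_k)o=y_k(t)\,(1,p_k(t))$. Then $p_k(t)\to f_t(\xi)$ and $|p_{k+1}-p_k|\le Ce^{-ck}$, uniformly in $t$ and $\xi$.

The Euclidean operator norm of $\rho_t(\gamma)$ is $\exp d(o,\rho_t(\gamma)o)$. In particular $\|\rho_t(\gamma_k)\|\le2y_k$. By the Morse lemma,
$$\|\rho_t(\gamma)\|\,\|\rho_t(\gamma')\|\le C\|\rho_t(\gamma\gamma')\|$$
whenever $\gamma\gamma'$ is a geodesic word.

A $j$-th derivative of $\rho_t(\gamma_k)$ is a sum of $k^j$ products, in each of which at most $j$ letters are differentiated. Applying the last inequality to the undifferentiated blocks bounds each product by $C_jy_k$. Hence $\|p_k\|_{C^j}\le C_j'k^j$.

Now apply the interpolation inequality $\|F\|_{C^j}^2\le C\|F\|_{C^0}\|F\|_{C^{2j}}$ to $F=p_{k+1}-p_k$. It shows that $p_k$ converges in every $C^j$, with bounds independent of $\xi$. Since each $f_t$ is continuous, the Arzelà–Ascoli theorem shows that $\xi\mapsto f_\bullet(\xi)$ is continuous into every $C^j$. $\square$

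**Lemma 5.** *For a geodesic current $\beta$, the function $\ell_t(\beta)$ is smooth in $t$, and*
$$\partial_v\ell_t(\beta)=\frac12\int(\partial_vg)(e,e)\,ds\,d\beta.$$

*Proof.* Fix $t_0$, and give each orientation of a geodesic half the weight. Consider an oriented $g_{t_0}$-geodesic in $\widetilde M$ with unit tangent $e$ and endpoints $\xi^\pm\in\partial\Gamma$. Project it to the $g_t$-geodesic with the same endpoints, along the $g_t$-horospheres centred at $\xi^+$. In arc length parameters this projection has derivative $g_t(e,n_t)$, where $n_t$ is the $g_t$-unit vector pointing to $\xi^+$.

These projections form a continuous equivariant map $\Phi$ between the two spaces of pointed geodesics. By cocompactness it moves points a bounded distance. So it is proper and has degree one on each line.

Choose a compactly supported continuous function $\zeta$ on the target whose $\Gamma$-translates sum to $1$. The translates of $\zeta\circ\Phi$ also sum to $1$. Changing variables on each line in the integral of $\zeta$ gives
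$$\ell_t(\beta)=\int g_t(e,n_t)\,ds\,d\beta,$$
where the integral is over a fixed compact subset of $T^1(M,g_{t_0})$. This is smooth in $t$ by Lemma 4.

At $t_0$ we have $n_t=e$. Differentiating $g_t(n_t,n_t)=1$ gives $g(e,\partial_vn_t)=-\frac12(\partial_vg)(e,e)$, and the formula follows. $\square$

Let $u_t$ and $r_t$ be the functions of §2 for $K_t$. They are defined on the open set $\mathcal O=\{(t,z):z\notin\Lambda_t\}$. Write $\hat f_t=(1,f_t)$.

**Lemma 6.** *On $\mathcal O$, the function $u_t(z)$ is locally Lipschitz. The jet $j^1u_t(z)$ is continuous, and is locally uniformly Lipschitz in $z$. If $(x,\nu)=j^1u_t(z)$, then*
$$\partial_v^+u_t(z)=\max\Big\{\int_{\partial\Gamma}\langle\partial_v\hat f_t,\nu\rangle\,dq\ :\ q\ge0,\ \int_{\partial\Gamma}\hat f_t\,dq=x\Big\}.\tag{7}$$
*If $j^1u_{t_0}(z_0)$ is an edge point, then $\partial_v^+u_{t_0}(z_0)$ is linear in $v$, and $(t,z)\mapsto\partial_v^+u_t(z)$ is continuous at $(t_0,z_0)$.*

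*Proof.* For $q$ in the compact space of probability measures on $\partial\Gamma$, put $X=\int\hat f_t\,dq$. Then
$$e^{2u_t(z)}=\max_qF(t,z,q),\qquad F=-\frac{\langle X,X\rangle}{\langle X,\hat z\rangle^2}.$$
By Lemma 4, $F$ and its $(t,z)$-derivatives are jointly continuous for $(t,z)\in\mathcal O$. So $u$ is locally Lipschitz.

The maximizers are the measures for which $X$ is proportional to $r_t(z)$. Limits of maximizers are maximizers, so $r_t(z)$ is continuous. Lemma 3(1) now gives the assertions on $j^1u_t$.

Danskin's theorem [Dan] applies to a maximum of this kind. It says that $\partial_v^+\max_qF$ exists and equals the maximum of $\partial_vF$ over the maximizers. As $F$ is invariant under scaling of $q$, we may rescale a maximizer so that $X=x$. Then
$$\tfrac12\partial_v\log F=-\langle\partial_vX,x\rangle+\langle\partial_vX,x+\nu\rangle=\langle\partial_vX,\nu\rangle,$$
which is (7).

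At an edge point a maximizer is supported on the two endpoints of the edge, so it is unique. This gives linearity. Maximizers at nearby $(t,z)$ converge to this unique one, which gives continuity. $\square$

Let $Y_v=(\partial_vD_t)\circ D_t^{-1}$, a vector field on $\mathbb H^n$. Define the **normal velocity of the core** at $(x,\nu)=j^1u_t(z)$ by
$$\phi_v(x,\nu)=\partial_v^+u_t(z)-\langle Y_v(x),\nu\rangle.\tag{8}$$

**Lemma 7.** *The function $\phi_v$ descends to a bounded function on $N_t$. Along each edge,*
$$\phi_v''-\phi_v=-g\big((\partial_v\nabla)_ee,\nu\big).$$

*Proof.* Fix $\gamma\in\Gamma$ and put $\rho=\rho_t(\gamma)$. The vector $\hat f_t(\gamma\xi)$ is a positive multiple of $\rho\hat f_t(\xi)$. The derivative of the multiplier does not contribute to (7), because $\langle\hat f_t,\nu\rangle=0$ on the support of $q$.

So replacing $(x,\nu)$ by $(\rho x,\rho\nu)$ adds $\langle(\partial_v\rho)x,\rho\nu\rangle$ to (7). It adds the same quantity to $\langle Y_v,\nu\rangle$, since $Y_v(\rho x)=(\partial_v\rho)x+\rho Y_v(x)$. Thus $\phi_v$ is invariant. It is locally bounded and $N_t$ is compact, so it is bounded.

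An edge has the form $x(s)=c_+\exp(s)\hat f_t(\xi^+)+c_-\exp(-s)\hat f_t(\xi^-)$, and $\nu$ is constant along it. By (7), the first term of (8) is a linear combination of $\exp(\pm s)$.

For the second term, $\partial_v\nabla$ corresponds under $D_t$ to the Lie derivative $\mathcal L_{Y_v}\nabla$. Hence
$$g\big((\partial_v\nabla)_ee,\nu\big)=\langle\nabla_e\nabla_eY_v+R(Y_v,e)e,\nu\rangle=\langle Y_v,\nu\rangle''-\langle Y_v,\nu\rangle.\qquad\square$$

## 4. Differentiating integrals over $N_t$

**Proposition 8.** *Let $\psi_t$ and $\chi_t$ be smooth families of $m$-forms on $U$, defined over an open set containing the cores, with $d\psi_t=\alpha_t\wedge\chi_t$. Put $\Psi(t)=\int_{N_t}\psi_t$.*

1. *$\Psi$ is locally Lipschitz, and*
$$\partial_v^+\Psi(t)=\int_{N_t}\partial_v\psi_t+\int_{N_t}\phi_v\,\chi_t.\tag{9}$$
2. *Suppose that $|\chi_t|\le C\hat\beta_t$ as measures on $N_t$, with $C$ locally uniform in $t$. Then $\Psi$ is $C^1$.*

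*Proof.* **Localization.** For every $m$-form $\psi$ on $U$ there is a unique form $\psi^\sharp=\psi+\alpha\wedge\eta$ with $\alpha\wedge d\psi^\sharp=0$ [R]. Indeed, the condition says that $d\psi+d\alpha\wedge\eta$ vanishes on $\ker\alpha$. On this $2m$-dimensional symplectic space, wedging with $d\alpha$ is an isomorphism from $(m-1)$-forms to $(m+1)$-forms.

The map $\psi\mapsto\psi^\sharp$ is a linear differential operator that depends only on the contact structure. By hypothesis $\psi_t^\sharp=\psi_t$.

Fix $t_0$. The union of the sets $\{t\}\times N_t$ is closed, by continuity of $f_t$, and the $N_t$ lie in a fixed compact set. So any neighbourhood of $N_{t_0}$ contains $N_t$ for $t$ near $t_0$.

Choose finitely many smooth functions $\zeta_j$, each supported in a small neighbourhood of a point of $N_{t_0}$, whose sum is $1$ near $N_{t_0}$. There we have $\psi_t=\sum_j(\zeta_j\psi_t)^\sharp$. The form $\chi_t$ is determined by $\psi_t$ modulo $\alpha_t$, which vanishes on $N_t$. So both sides of (9) are additive in $\psi_t$. To prove (1), we may therefore assume that $\psi_t$ and $\chi_t$ are supported in one such small neighbourhood.

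Lift this neighbourhood to the universal cover. Push the forms forward by the map $\hat D_t$ that $D_t$ induces on cooriented hyperplanes. We obtain smooth families $\bar\psi_t,\bar\chi_t$ on $J^1S^m$ with $d\bar\psi_t=\alpha\wedge\bar\chi_t$. For $t$ near $t_0$, their supports lie in a fixed compact set, over a compact set $Z\subset S^m$ disjoint from $\Lambda_t$. Moreover
$$\Psi(t)=\int_Z(j^1u_t)^*\bar\psi_t.$$

**Proof of (1).** For $t,t'$ near $t_0$, put $u^s=(1-s)u_t+su_{t'}$. The Lipschitz homotopy $(s,z)\mapsto j^1u^s(z)$ pulls $\alpha$ back to $(u_{t'}-u_t)\,ds$. Stokes' theorem gives
$$\Psi(t')-\Psi(t)=\int_Z(j^1u_{t'})^*(\bar\psi_{t'}-\bar\psi_t)+\int_0^1\!\!\int_Z(u_{t'}-u_t)\,(j^1u^s)^*\bar\chi_t\;ds.$$
By Lemma 6 this is $O(|t'-t|)$, so $\Psi$ is locally Lipschitz.

Put $t'=t+\varepsilon v$, divide by $\varepsilon$, and let $\varepsilon\downarrow0$. The quotients $(u_{t'}-u_t)/\varepsilon$ are bounded and converge pointwise. The jets $j^1u^s$ converge uniformly to $j^1u_t$, with bounded Lipschitz constants. By (WC) and dominated convergence in $s$,
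$$\partial_v^+\Psi(t)=\int_{N(K_t)}\partial_v\bar\psi_t+\int_{N(K_t)}(\partial_v^+u_t)\,\bar\chi_t.$$

Now $\partial_v\psi_t=\hat D_t^*(\partial_v\bar\psi_t+\mathcal L_{\hat Y}\bar\psi_t)$, where the vector field $\hat Y=(\partial_v\hat D_t)\circ\hat D_t^{-1}$ projects to $Y_v$. By Cartan's formula, Stokes' theorem, and the vanishing of $\alpha$ on $N(K_t)$,
$$\int_{N(K_t)}\mathcal L_{\hat Y}\bar\psi_t=\int_{N(K_t)}\alpha(\hat Y)\,\bar\chi_t=\int_{N(K_t)}\langle Y_v,\nu\rangle\,\bar\chi_t.$$
Together with (8), this proves (9).

**Proof of (2).** Return to the original forms. The measure $\chi_t|_{N_t}$ is carried by edge points, so (9) is linear in $v$ by Lemma 6. Thus $\Psi$ has two-sided partial derivatives, and it suffices to show that (9) is continuous at $t_0$.

The first term is continuous by (WC). Using the partition of unity $(\zeta_j)$, the second is a finite sum of integrals $\int_Z\varphi_tc_t\,dz$. Here $\varphi_t$ is $\zeta_j\phi_v$ written in the coordinate $z$, and is uniformly bounded. The function $c_t$ is the density of $\chi_t|_{N_t}$.

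Let $k_t$ be the density of $\hat\beta_t$. Then $|c_t|\le Ck_t$, and both densities are weak-$*$ continuous in $t$ by (WC). Let $Z'\subset Z$ be the Borel set of those $z$ for which $j^1u_{t_0}(z)$ is an edge point.

On $Z'$, Lemma 6 gives $\varphi_t\to\varphi_{t_0}$ pointwise. So the integrals over $Z'$ converge. On the complement,
$$\Big|\int_{Z\setminus Z'}\varphi_tc_t\,dz\Big|\le C'\int_{Z\setminus Z'}k_t\,dz\longrightarrow C'\int_{Z\setminus Z'}k_{t_0}\,dz=0,$$
by Lemma 3(2). $\square$

## 5. Varying the metric on a fixed set

Choose a compact connected smooth domain in $M$ whose interior contains all the cores. Its boundary is non-empty. On it, the volume forms of $g_t$ have primitives $\vartheta_t$ that are smooth in $t$. For example, solve the Dirichlet problem $\Delta_{g_{t_0}}F_t=d\mathrm{vol}_{g_t}/d\mathrm{vol}_{g_{t_0}}$ and contract $d\mathrm{vol}_{g_{t_0}}$ with the gradient of $F_t$.

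Following (2), define $m$-forms $w_k=w_k^t$ by
$$w_0=\pi^*\vartheta_t,\qquad w_1=\kappa_0,\qquad(k+1)w_{k+1}=\kappa_k-(n-k)w_{k-1}.$$

**Lemma 9.** *For $0\le k\le m$ we have $dw_k=\alpha\wedge\kappa_k$.*

*Proof.* In the hyperboloid model, $dx=\alpha\,\nu+\sum\theta^iE_i$ and $d\nu=\alpha\,x+\sum\omega^iE_i$. Differentiating gives $d\theta^i=\alpha\wedge\omega^i$ and $d\omega^i=\alpha\wedge\theta^i$, up to the terms given by the skew connection matrix $\langle dE_j,E_i\rangle$.

Those terms cancel in the differential of $\kappa(y)=\bigwedge_i(\theta^i+y\omega^i)$. Hence
$$d\kappa(y)=\alpha\wedge\big(my\,\kappa(y)+(1-y^2)\,\partial_y\kappa(y)\big).$$
That is, $d\kappa_k=\alpha\wedge\big((k+1)\kappa_{k+1}+(n-k)\kappa_{k-1}\big)$, with $\kappa_{-1}=0$. Also $dw_0=\alpha\wedge\kappa_0$. The lemma follows by induction. $\square$

**Lemma 10.** *For all $t,t'$ and $1\le k\le m$,*
$$\int_{N_{t'}}w_0^t=\mathrm{Vol}_{g_t}(C_{t'}),\qquad\int_{N_{t'}}\partial_vw_k^t=\frac1{2k}\int_{N_{t'}}\kappa_k^t[\partial_vg_t],\tag{10}$$
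*where $\partial_v$ acts on $t$ only. In particular $W_k(t)=\int_{N_t}w_k^t$.*

*Proof.* First replace $C_{t'}$ by a fixed compact smooth domain $\Omega$, and $N_{t'}$ by the outward normal lift of $\partial\Omega$. The first identity is then Stokes' theorem. The second is a form of the higher Schläfli formulas of [SS], which we now derive for a varying metric.

Use a dot for $\partial_v$, and put $h=\dot g$. Let $I$ be the induced metric on $\partial\Omega$, and let $S=\nabla\nu$ be the shape operator, with eigenvalues $\lambda_i$. Let $\sigma_k(i)$ and $\sigma_k(ij)$ be the elementary symmetric functions with the indicated eigenvalues omitted. In a principal frame put
$$H_k=\int_{\partial\Omega}\sigma_k\,da,\qquad J_k=\frac12\int\kappa_k[h]=\frac12\int_{\partial\Omega}\sum_ih_{ii}\,\sigma_{k-1}(i)\,da.$$
We claim that
$$\dot H_0=J_1,\qquad\dot H_1=J_2+m\,\partial_v\mathrm{Vol}(\Omega),\qquad\dot H_k=J_{k+1}+\frac{n-k}{k-1}J_{k-1}\quad(2\le k<m).\tag{11}$$
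Given (11), the recursion yields $\int\dot w_k=J_k/k$, as required.

The first formula in (11) is the variation of area. The second follows from it pointwise, together with the Rivin–Schlenker formula [RS] for variations of Einstein metrics with $\mathrm{Ric}=-mg$:
$$m\,\partial_v\mathrm{Vol}(\Omega)=\int_{\partial\Omega}\Big(\dot\sigma_1+\frac12\sum_ih_{ii}\lambda_i\Big)da.$$

For the third, consider the tensor
$$Q^{cd}_{ab}=\frac{\partial^2\sigma_k}{\partial S^a_c\,\partial S^b_d}=\frac1{(k-2)!}\,\delta^{c\,d\,i_3\dots i_k}_{a\,b\,j_3\dots j_k}\,S^{j_3}_{i_3}\cdots S^{j_k}_{i_k}.$$
It is skew in each pair of indices. By the Codazzi equation it is divergence-free in $c$ and $d$.

The Gauss equation for the curvature of $I$ is
$$R^{ab}{}_{cd}=S^a_cS^b_d-S^a_dS^b_c-\delta^a_c\delta^b_d+\delta^a_d\delta^b_c.$$
Differentiating and contracting with $Q$ gives $Q^{cd}_{ab}\dot R^{ab}{}_{cd}=4(k-1)\dot\sigma_k$. On the other hand, in terms of the Christoffel symbols of $I$,
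$$\dot R^{ab}{}_{cd}=I^{bl}\big(\nabla_c\dot\Gamma^a_{dl}-\nabla_d\dot\Gamma^a_{cl}\big)-h^b_l\,R^{al}{}_{cd}.$$
After contraction with $Q$, the derivative terms integrate to zero. Therefore
$$\begin{aligned}4(k-1)\int\dot\sigma_k\,da&=-2\int\sum_{i\ne j}h_{ii}(\lambda_i\lambda_j-1)\,\sigma_{k-2}(ij)\,da\\&=-2\int\sum_ih_{ii}\big((k-1)\lambda_i\sigma_{k-1}(i)-(n-k)\sigma_{k-2}(i)\big)\,da.\end{aligned}$$
Divide by $4(k-1)$ and add the area term $\frac12\int\sigma_k\sum_ih_{ii}\,da$. Since $\sigma_k-\lambda_i\sigma_{k-1}(i)=\sigma_k(i)$, we obtain (11).

It remains to pass to the core. The closed $\varepsilon$-neighbourhood of $C_{t'}$ for $g_{t'}$ has $C^{1,1}$ boundary. Write this boundary as a graph over a smooth hypersurface, along a smooth transverse vector field, and mollify. This gives smooth domains whose normal lifts converge uniformly, with bounded Lipschitz constants. By (WC), (10) holds for the $\varepsilon$-neighbourhood.

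The normal lift of its boundary is the image of $N_{t'}$ under the time-$\varepsilon$ geodesic flow of $g_{t'}$. Letting $\varepsilon\to0$ proves (10). $\square$

## 6. The first and second variations

**Proof of Theorem 2.** By Lemma 9, Proposition 8(1) applies with $\psi_t=w_k^t$ and $\chi_t=\kappa_k^t$. Lemma 10 evaluates the first term of (9). $\square$

**Proof of Theorem 1(b).** By Lemma 3, $\kappa_m^t$ vanishes on $N_t$. So Proposition 8(2) shows that $W_m$ is $C^1$. By (9), (10) and (5), with $h=\partial_vg$,
$$\partial_vW_m=\int_{N_t}\partial_vw_m^t=\frac1{2m}\int h(e,e)\,d\hat\beta_t.\tag{12}$$
By Lemma 5, this is (3).

To differentiate again, we compute how the forms vary with the metric. Put $b(X,X')=-g((\partial_v\nabla)_XX',\nu)$. Fix a point of $U$ and a positive basis $(E_i)$ of the corresponding hyperplane. Take the basis independent of $t$, and orthonormal at the parameter where we differentiate.

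On $\ker\alpha$, the components $\theta^j$ of $\pi_*$ in this basis do not depend on $t$. Let $\nu_t^\flat$ be the $g_t$-unit conormal, and put
$$\omega_t^i=(\nabla^t\nu_t^\flat)(E_i),\qquad G_t=\det\big(g_t(E_i,E_j)\big).$$
Then, on $\ker\alpha$ and for all $t$,
$$\kappa_m^t=G_t^{-1/2}\bigwedge_i\omega_t^i,\qquad\kappa_m^t[h]=G_t^{-1/2}\,\frac d{dy}\Big|_{y=0}\bigwedge_i\big(\omega_t^i+yh^i\big).$$

The conormal changes only by scaling, with $\partial_v\nu^\flat=\frac12h(\nu,\nu)\nu^\flat$. Hence
$$\partial_v\alpha=\tfrac12h(\nu,\nu)\,\alpha,\qquad\partial_v\omega^i=\tfrac12h(\nu,\nu)\,\omega^i+b^i,\qquad\partial_vG=\operatorname{tr}_gh-h(\nu,\nu).$$
It follows that, on $\ker\alpha$,
$$\partial_v\kappa_m=\tfrac12\big((m+1)h(\nu,\nu)-\operatorname{tr}_gh\big)\kappa_m+\kappa_m[b],\tag{13}$$
$$\partial_v\big(\kappa_m[\partial_vg]\big)=\kappa_m[\partial_v^2g]+\tfrac12\big(m\,h(\nu,\nu)-\operatorname{tr}_gh\big)\kappa_m[h]+\kappa_m[h,b].\tag{14}$$

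Now fix $v$ and take $\psi_t=\partial_vw_m^t$. Differentiating the identity of Lemma 9 gives
$$d\psi_t=\alpha_t\wedge\chi_t,\qquad\chi_t=\tfrac12h(\nu,\nu)\,\kappa_m+\partial_v\kappa_m.$$
The tangent planes of $N_t$ lie in $\ker\alpha$. So (13) and Lemma 3(2) give
$$\chi_t\big|_{N_t}=b(e,e)\,\hat\beta_t.\tag{15}$$
The tensor $b$ is locally uniformly bounded, so Proposition 8(2) applies. It shows that $\partial_vW_m=\int_{N_t}\psi_t$ is $C^1$. As $v$ is arbitrary, $V^*=-W_m$ is $C^2$. $\square$

**Proof of Theorem 1(c).** Take $v=\partial/\partial t$. By (12), (9) and (15),
$$\ddot W_m=\int_N\ddot w_m+\int\phi_v\,b(e,e)\,d\hat\beta.$$

For the first integral, differentiate (10) in $t$ with $t'$ fixed, and then set $t'=t$. By (14) and (5),
$$2m\int_N\ddot w_m=\int\Big(\ddot g(e,e)+\tfrac12h(e,e)\big(m\,h(\nu,\nu)-\operatorname{tr}_gh\big)\Big)d\hat\beta+\int_N\kappa_m[h,b].$$

For the second, Lemma 7 shows that on each edge $\phi_v$ is the bounded solution $\phi$ of $\phi''-\phi=b(e,e)$. Explicitly,
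$$\phi(s)=-\frac12\int_{\mathbb R}\exp(-|s-s'|)\,b(e,e)(s')\,ds'.$$
So $\phi$, $\phi'$ and $\phi''$ are uniformly bounded. By the proof of (a), the lift of $\hat\beta$ to oriented edges is finite and invariant under sliding. Hence $\int(\phi\phi')'\,d\hat\beta=0$, and
$$\int\phi\,b(e,e)\,d\hat\beta=\int\phi\,(\phi''-\phi)\,d\hat\beta=-\int\big(\phi'^2+\phi^2\big)\,d\hat\beta.$$
Since $V^*=-W_m$, this proves (4). $\square$

## 7. Sharpness: proof of Theorem 1(d)

For small $t\in\mathbb R$, consider the following unit spacelike vectors in $\mathbb R^{3,1}\subset\mathbb R^{n,1}$, written with the time coordinate first:
$$p_1,p_3=\big(2;\ \pm\sqrt5\cos t,\ 0,\ \sqrt5\sin t\big),\qquad p_2,p_4=\big(2;\ 0,\ \pm\sqrt5\cos t,\ -\sqrt5\sin t\big).$$
The hyperplanes $p_i^\perp$ are pairwise ultraparallel. The pairs $\{1,3\}$ and $\{2,4\}$ are at distance $l_1$, and the other four pairs are at distance $l_2$, where
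$$\cosh l_1=4+5\cos2t,\qquad\cosh l_2=4+5\sin^2t.$$

Let $\Pi_t=\{x\in\mathbb H^n:\langle x,p_i\rangle\le0\text{ for all }i\}$, and let $M_t$ be its double along the four walls. The walls have disjoint closures in $\overline{\mathbb H}{}^n$, and each moves by a smooth family of rotations about $o$. By isotopy extension there is a smooth family of diffeomorphisms $\Pi_0\to\Pi_t$ equal to these rotations near the walls. So the $M_t$ form a smooth family of complete hyperbolic metrics on a fixed manifold.

**The core.** Let $T_t$ be the intersection of $\Pi_t$ with the cone spanned by the $p_i$. For $t\ne0$ it is a compact truncated hyperideal tetrahedron in $\mathbb H^3$. For $t=0$ it is a right-angled octagon.

Its truncation faces lie in the walls and are orthogonal to the adjacent faces. So the union of its translates under the group generated by the wall reflections is closed, connected and locally convex, and hence convex. Moreover, $T_t$ is the convex hull of the six common perpendiculars of the walls, and these double to closed geodesics. Therefore $M_t$ is convex co-compact, and its core is the double of $T_t$.

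**The bending current.** For $t>0$, the four hexagonal faces of $T_t$ have outward normals proportional to
$$(c;\ 0,\ \pm2\tan t,\ 1)\quad\text{and}\quad(c;\ \pm2\tan t,\ 0,\ -1),\qquad c=\tfrac{\sqrt5}2\sin t.$$
So the exterior dihedral angles $\theta_1,\theta_2$ at the edges of lengths $l_1,l_2$ satisfy
$$\cos\theta_1=\frac{1-4\tan^2t-c^2}{1+4\tan^2t-c^2},\qquad\cos\theta_2=-\frac{1+c^2}{1+4\tan^2t-c^2}.$$
The tetrahedron $T_{-t}$ is the mirror image of $T_t$. Hence, as $t\to0$,
$$\theta_1\sim4|t|,\qquad\pi-\theta_2\sim\sqrt3\,|t|,\qquad\dot l_1\sim-\sqrt5\,t,\qquad\dot l_2\sim\frac{10}{\sqrt{15}}\,t.$$

In $\mathbb H^n$, the outward unit normals at a point of an edge with exterior angle $\theta$ fill a subset of $S^{n-2}$ of volume $\frac\theta{2\pi}|S^{n-2}|$. So for $t\neq0$ the current $\beta_t$ consists of six closed geodesics with these weights. Two have length $2l_1$ and four have length $2l_2$.

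**The derivative.** Put $c_n=|S^{n-2}|/(m\pi)$. Formula (3) gives
$$\dot V^*=-c_n\big(2\theta_1\dot l_1+4\theta_2\dot l_2\big).$$
The function $l_2$ is analytic, and $F=V^*+4\pi c_nl_2$ satisfies
$$\dot F=c_n\big(-2\theta_1\dot l_1+4(\pi-\theta_2)\dot l_2\big)=16\sqrt5\,c_n\,t|t|+o(t^2).$$
Thus $\dot F$ has no second-order Taylor expansion at $0$. So $V^*$ has no third derivative at $0$. $\square$
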